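\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage{sectsty}
\sectionfont{\centering}
\subsectionfont{\centering}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}

\title{Regime Change Beyond Threshold Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study dynamic global games in which agents learn from a regime's survival. Angeletos, Hellwig and Pavan (2007) characterize the equilibria of this game in threshold strategies. I show that their baseline model has no other equilibria, so weaker regimes always fall weakly earlier. This conclusion fails with public news: after bad enough news, the weakest remaining regimes can survive an attack that topples stronger ones. It also fails with a precise prior, where even the static game has equilibria with arbitrarily many thresholds. Finally, for a general class of coordination payoffs and strictly log-concave noise, every equilibrium is in threshold strategies whenever the prior density is monotone.
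\end{abstract}

\newpage
\section{Introduction}

Global games explain crises through thresholds. Agents attack a regime when their private signal of its strength is low, and the regime falls when its strength is below a cutoff. In the static game with precise enough private information, this is a conclusion: only one strategy survives iterated dominance, and it is a threshold strategy.

Many regimes, however, are attacked more than once. A currency peg that withstands a run has shown that it is not too weak, and speculators take this into account. \cite{AHP07} (hereafter AHP) show that such learning can restore multiplicity. It removes the states in which attacking is dominant, so iterated dominance no longer pins down play. AHP therefore characterize the \emph{monotone} equilibria, in which agents use thresholds.

This leaves open whether the game has other equilibria. There is a natural candidate. Suppose the weakest remaining regimes are expected to survive. Agents with very low signals then stay out, which is exactly what lets those regimes survive, while agents with intermediate signals attack and topple regimes of intermediate strength. After such an attack the set of survivors has a hole in it. The past can no longer be summarized by a cutoff, and a stronger regime may fall before a weaker one.

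This paper settles the question. Theorem~\ref{t:main} shows that, under the precision condition AHP maintain, every perfect Bayesian equilibrium of their baseline game is monotone. This holds for every prior mean, cost of attacking and path of private information, and it allows asymmetric, mixed and history-dependent strategies. Their characterization therefore describes the entire equilibrium set. The proof combines two observations:
\begin{enumerate}
\item A non-monotone attack needs a \emph{steep prior}. The prior density must fall with elasticity above one at the strongest regime that is toppled.
\item A later attack can only topple regimes at which the prior is \emph{not steep}. Any regime at which it is steep either fell in the first period or is too strong to fall.
\end{enumerate}

Neither the precision condition nor the absence of public news can simply be dropped. With a precise prior, the static game has equilibria with any odd number of thresholds (Proposition~\ref{p:many}). With public news, the candidate described above is an equilibrium whenever private signals are precise enough and the news is bad enough (Theorem~\ref{t:news}). This can happen even if the static uniqueness condition holds in every period.

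Finally, I leave the Gaussian model. Theorem~\ref{t:general} shows that a monotone prior density makes all equilibria monotone, for general coordination payoffs and strictly log-concave noise. Surviving a monotone attack multiplies the prior by a nondecreasing function. The result can therefore be iterated, and with a flat prior it covers dynamic games with shocks of any size.

Section 2 sets up the game and Section 3 proves the main theorem. Section 4 adds public news, Section 5 treats general payoffs and shocks, and Section 6 concludes. Proofs not given in the text are in the appendix.

\subsection{Related Literature}

Global games originate with \cite{CvD93} and \cite{MS98}; see \cite{MS03} for a survey and \cite{FMP03} for general limit uniqueness. \cite{Hellwig02} and \cite{MS03} show that precise public information produces several monotone equilibria. Proposition~\ref{p:many} shows that it can produce non-monotone ones as well.

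The closest paper is AHP, whose model and recursion for monotone equilibria I use. To my knowledge, it has not been determined whether that model has non-monotone equilibria, with or without public news. \cite{BZ20} use public evidence of survival as a policy instrument. \cite{AP13} derive predictions that hold across all equilibria of a global game in which the regime signals through its policy.

General results on Bayesian games do not answer the question. \cite{Athey01} gives conditions under which some equilibrium is monotone. \cite{VZV07} show that, with complementarities, the greatest and least equilibria are monotone. These results say nothing about the equilibria in between. In a dynamic game those matter, since they determine what is learned from survival. \cite{LVX17} give a two-player example with correlated types and a non-monotone equilibrium.

My proofs compare the two indifferent agents at the ends of an interval of attackers. I take this idea from \cite{GP05}, who use it to prove uniqueness in a bank run model with uniform noise. Here the equilibrium is not unique, and the comparison has to withstand both a sloped prior and the inference from survival. Lemmas~\ref{l:weight} and~\ref{l:elastic} address these two difficulties. The constructions use a classical rule of signs \citep{Karlin68} and a special case of Markov's moment problem \citep{KN77}.

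\section{Model}
\subsection{The Stage Game}

Write $\Phi$ and $\phi$ for the standard normal distribution function and density. A regime has strength $\theta$, drawn from $N(z,1/\alpha)$ conditioned on a measurable set $\Theta\supset(1,\infty)$. Each of a unit mass of agents sees a conditionally independent signal $x\sim N(\theta,1/\beta)$ and chooses whether to attack. The regime falls if the mass of attackers $A(\theta)$ is at least $\theta$. Attacking pays $1-c$ if the regime falls and $-c$ if it does not, where $c\in(0,1)$. Staying out pays $0$. Call this game $\Gamma(\alpha,z,\beta,\Theta)$.

Let $\PP_m$ denote the law $N(m,1/(\alpha+\beta))$, and define
\[
m(x)=\frac{\beta x+\alpha z}{\alpha+\beta},\qquad F=\{\theta\in\Theta: A(\theta)\ge\theta\},\qquad p(x)=\PP_{m(x)}(F\mid\Theta).
\]
Here $F$ is the set of regimes that fall, and $p(x)$ is the probability of a collapse given the signal $x$. In equilibrium an agent attacks if $p(x)>c$ and stays out if $p(x)<c$.

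The function $p-c$ is real-analytic. It is negative for large $x$, because $F\subset(-\infty,1]$. Its zeros are therefore isolated. So even though strategies may be mixed or asymmetric, every equilibrium is described by the open set of attacking signals
\[
B=\{x:p(x)>c\},\qquad\text{with}\qquad A(\theta)=\Pr(x\in B\mid\theta).
\]
The set $B$ is bounded above. Hence $A$ is real-analytic and $A<1$.

\begin{definition}
An equilibrium of the stage game is \emph{monotone} if $B=(-\infty,x^*)$ for some $x^*\in[-\infty,\infty)$.
\end{definition}

In a monotone equilibrium $A$ is nonincreasing, so $F=\Theta\cap(-\infty,\theta^*]$ for some $\theta^*$.

\subsection{The Dynamic Game}

The strength $\theta\sim N(z,1/\alpha)$ is drawn once. In each period $t=1,2,\dots$ until the regime falls, each agent receives a new independent normal signal of $\theta$ and chooses whether to attack. Her signals up to period $t$ have a sufficient statistic $x_t\sim N(\theta,1/\beta_t)$, where $\beta_1<\beta_2<\cdots$. She observes only her own signals, her own actions, and that the regime has survived. She maximizes the discounted sum of her stage payoffs. Equilibrium means perfect Bayesian equilibrium.

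Let $\Theta_t$ be the set of regimes that reach period $t$, so that $\Theta_1=\R$ and $\Theta_{t+1}=\Theta_t\setminus F_t$. Since $\Theta_t\supset(1,\infty)$, Bayes' rule always applies, and an agent's posterior depends on her history only through $x_t$. Her action affects neither the regime's fate nor her future information. A strategy profile is thus an equilibrium exactly when period-$t$ play is an equilibrium of $\Gamma(\alpha,z,\beta_t,\Theta_t)$ for every $t$. Call it monotone if it is monotone in every period.

\begin{assumption}\label{a:precision}
$\beta_1\ge\alpha^2/(2\pi)$.
\end{assumption}

This is the usual condition for uniqueness in the static game, and AHP maintain it. It does not give uniqueness in the dynamic game.

\section{Monotonicity of Equilibria}

The table below collects the results for the Gaussian model.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & Assumption~\ref{a:precision}, no news & Precise prior or bad news\\ \hline
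Static & Unique equilibrium (Prop.~\ref{p:static}) & Many thresholds (Prop.~\ref{p:many})\\ \hline
Dynamic & All equilibria monotone (Thm.~\ref{t:main}) & Stronger regimes can fall first (Thm.~\ref{t:news})\\ \hline
\end{tabular}
\end{center}

\subsection{The First Period}

Let $q=\Phi^{-1}(1-c)$, and for $\theta\in(0,1)$ let
\[
H(\theta)=\sqrt{\beta_1}\,\Phi^{-1}(\theta)-\alpha(\theta-z)-\sqrt{\alpha+\beta_1}\,q.
\]
Under Assumption~\ref{a:precision}, $H$ is strictly increasing and has a unique zero $\theta_1^*\in(0,1)$. The next result is standard (\citealp{MS03}; AHP).

\begin{proposition}\label{p:static}
Under Assumption~\ref{a:precision}, $\Gamma(\alpha,z,\beta_1,\R)$ has a unique equilibrium. It is monotone, and $F=(-\infty,\theta_1^*]$.
\end{proposition}

From the second period on, all remaining regimes have positive strength. It is then always an equilibrium of the stage game for nobody to attack.

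\subsection{Precise Priors and Non-Monotone Attacks}

The stage game has complementarities, monotone payoffs and monotone likelihood ratios. One might hope that these properties alone make every equilibrium monotone. They do not.

\begin{proposition}[Many Thresholds]\label{p:many}
Fix $z,c\in(0,1)$ and an odd integer $n$. There is $R$ such that, whenever $\beta\ge R$ and $\alpha\ge R\beta$, the game $\Gamma(\alpha,z,\beta,\R)$ has an equilibrium in which $B$ and $F$ each have exactly $n$ boundary points.
\end{proposition}

The number of equilibria of the static game is therefore unbounded as parameters vary. In the construction, $B$ is chosen so that $A(\theta)-\theta$ is nearly zero close to the prior mean, and $F$ is chosen so that agents with signals close to the prior mean are nearly indifferent. Small adjustments to each set then generate the oscillations that support the other.

\subsection{Guaranteeing Monotone Attacks}

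\begin{theorem}[Monotonicity]\label{t:main}
Under Assumption~\ref{a:precision}, every equilibrium of the dynamic game is monotone. In particular, there are cutoffs $\theta_1^*\le\theta_2^*\le\cdots$ such that the regime has fallen by the end of period $t$ if and only if $\theta\le\theta_t^*$.
\end{theorem}

The equilibrium set is thus exactly the one generated by AHP's recursion. In each period $t\ge2$, either nobody attacks and $\theta_t^*=\theta_{t-1}^*$, or agents attack when $x_t<x_t^*$, where $\theta_t^*\in(\theta_{t-1}^*,1)$ and $x_t^*$ solve
\[
\Phi\big(\sqrt{\beta_t}\,(x_t^*-\theta_t^*)\big)=\theta_t^*,\qquad
\Pr\big(\theta\le\theta_t^*\mid x_t=x_t^*,\ \theta>\theta_{t-1}^*\big)=c.
\]
Every prediction that holds across their monotone equilibria holds across all equilibria. This includes the parameter values at which there are infinitely many.

\begin{proof}
The argument uses three lemmas, which are proved in the appendix. The first concerns the inference from survival. Suppose one agent is more pessimistic about the regime than another, and assigns a higher probability to some interval of states. Then she still does so after both learn anything whose likelihood is nondecreasing in the state. Section 5 needs this in the following general form.

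\begin{lemma}[Reweighting]\label{l:weight}
Let $\mu$ be a probability measure on $\R$ with positive density, and let $\ell$ be strictly decreasing and $\mu$-integrable. Let $d\nu=w\,d\mu$ be a probability measure, with $w$ bounded and nondecreasing. Let $I=(a,b)$ satisfy $-\infty\le a<b<\infty$ and $\nu(I)>0$. If $\Cov_\mu(\ell,\1_I)>0$, then $\Cov_\nu(\ell,\1_I)>0$.
\end{lemma}

The second lemma identifies what a non-monotone attack requires. Note that $\alpha\theta(\theta-z)$ is minus the elasticity of the prior density at $\theta$.

\begin{lemma}[Elasticity]\label{l:elastic}
Let $s\in(0,1)$. Consider an equilibrium of $\Gamma(\alpha,z,\beta,(s,\infty))$ with $F\ne\varnothing$, and let $\bar\theta=\max F$. If $\alpha\bar\theta(\bar\theta-z)\le1$, the equilibrium is monotone.
\end{lemma}

To see why, take the highest interval of attacking signals and any interval $[a,b]$ of regimes that fall. The attack has size $a$ at one end and the larger size $b$ at the other. This forces $[a,b]$ to be centered below the interval of signals. The agent at the bottom of that interval is then more confident of a collapse than the agent at the top, although both should be indifferent. Only a steeply decreasing prior can pull beliefs down far enough to undo this.

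The third lemma shows that the prior is never that steep where it matters.

\begin{lemma}\label{l:range}
Suppose Assumption~\ref{a:precision} holds, $\beta>\beta_1$ and $s\in[\theta_1^*,1)$. In any equilibrium of $\Gamma(\alpha,z,\beta,(s,\infty))$ with $F\ne\varnothing$, the regime $\bar\theta=\max F$ satisfies $\alpha\bar\theta(\bar\theta-z)<1$.
\end{lemma}

Now argue by induction. Proposition~\ref{p:static} gives $\Theta_2=(\theta_1^*,\infty)$. Suppose $\Theta_t=(s,\infty)$ with $s\in[\theta_1^*,1)$. If $F_t$ is empty, then $p\equiv0$, nobody attacks, and $\Theta_{t+1}=\Theta_t$. Otherwise Lemmas~\ref{l:range} and~\ref{l:elastic} show that period-$t$ play is monotone. Then $\Theta_{t+1}=(\theta_t^*,\infty)$ with $\theta_t^*\in(s,1)$.
\end{proof}

\section{Public News}

Lemma~\ref{l:range} uses the fact that one prior governs all periods. A prior that is pessimistic about the regime triggers a large first attack, which removes the states in which it could later support a non-monotone one. Public news breaks this link, because pessimism can arrive after the first attack is over.

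Following AHP (Section 5.1), let agents also see a public normal signal of $\theta$ in each period $t\ge2$. The prior and these signals give the belief $N(z_t,1/\alpha_t)$, with $\alpha_t>\alpha$. The period-$t$ stage game is $\Gamma(\alpha_t,z_t,\beta_t,\Theta_t)$. Note that $z_t$ has full support.

\begin{theorem}\label{t:news}
Suppose Assumption~\ref{a:precision} holds, and fix $t\ge2$.
\begin{enumerate}
\item If play was monotone before period $t$ and $z_t\ge1-1/\alpha_t$, then play is monotone in period $t$.
\item Suppose $\sqrt{\beta_t}\,\phi(\Phi^{-1}(\theta_1^*))>1$. There are $\underline z$ and an equilibrium such that, whenever $z_t<\underline z$, the set $B_t$ is a bounded interval and $F_t=[a,b]$ with $\theta_1^*<a<b<1$. Regimes in $(\theta_1^*,a)$ survive forever. As $z_t\to-\infty$, conditional on the public history,
\[
\Pr(\theta\in[a,b])\to c\qquad\text{and}\qquad\Pr(\theta<a)\to1-c.
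\]
\end{enumerate}
\end{theorem}

The hypothesis of part (2) holds in all late periods if $\beta_t\to\infty$. It places no restriction on $\alpha_t$, so it is compatible with $\beta_t\ge\alpha_t^2/(2\pi)$ in every period. The limit shows that the reversal is not confined to unlikely states. After very bad news, a surviving regime is almost certainly weaker than every regime that the attack would have toppled.

The intuition is that bad news concentrates beliefs just above $\theta_1^*$. A thin layer of the weakest regimes then carries substantial probability. If that layer is expected to survive, the most pessimistic agents stay out, and their absence saves it.

\section{General Payoffs and Shocks}

The Gaussian counterexamples both have a prior density that rises and then falls. I now show that some departure from monotonicity of the prior is necessary, in a much larger class of games.

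Let $\theta$ have a bounded, possibly improper, prior density $w$ that is not almost everywhere zero. Signals are $x=\theta+\varepsilon$, where $\varepsilon$ has density $f$. Attacking pays $u(A,\theta)$ and staying out pays $0$.

\begin{assumption}\label{a:general}
The following hold.
\begin{enumerate}
\item $f$ is positive and continuously differentiable, and $-f'/f$ is strictly increasing.
\item $u$ is bounded, continuous, nondecreasing in $A$ and strictly decreasing in $\theta$. Moreover $u(0,\theta)>0$ for some $\theta$, and $u(1,\theta)<0$ for some $\theta$.
\end{enumerate}
\end{assumption}

Let $\sigma(x)\in[0,1]$ be the share of agents with signal $x$ who attack, and define
\[
A(\theta)=\int\sigma(x)f(x-\theta)\,dx,\qquad U(x)=\int u(A(\theta),\theta)\,w(\theta)f(x-\theta)\,d\theta.
\]
Equilibrium requires $\sigma=1$ where $U>0$ and $\sigma=0$ where $U<0$. The prior may give no weight to one of the dominance regions, and there may be many equilibria.

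\begin{theorem}\label{t:general}
Suppose Assumption~\ref{a:general} holds and $w$ is monotone. In every equilibrium there is $X\in[-\infty,\infty]$ such that $\sigma(x)=\1\{x<X\}$ almost everywhere.
\end{theorem}

The theorem covers a flat prior truncated by a public test, at any level of noise. It also covers noisy survival. Modify the game of Section 2.2 so that the prior is flat and attacking costs $c_t\in(0,1)$. Let the regime fall in period $t$ if $A_t\ge\theta+\omega_t$. The shocks $\omega_t$ are unobserved and independent, with continuous and strictly increasing distribution functions $G_t$.

\begin{corollary}
In every equilibrium of the game with shocks, agents use a threshold in $x_t$ in every period.
\end{corollary}

\begin{proof}
The period-$t$ payoff $u(A,\theta)=G_t(A-\theta)-c_t$ and the normal noise satisfy Assumption~\ref{a:general}. The densities given survival are $w_1=1$ and
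\[
w_{t+1}(\theta)=w_t(\theta)\big[1-G_t(A_t(\theta)-\theta)\big].
\]
If $w_t$ is nondecreasing, Theorem~\ref{t:general} gives a threshold in period $t$. Then $A_t$ is nonincreasing, so $w_{t+1}$ is nondecreasing.
\end{proof}

\section{Discussion}

This paper asked whether threshold strategies describe all equilibria of a dynamic global game once uniqueness is lost. In AHP's baseline model they do. The inference from survival creates multiplicity, but it preserves the order in which regimes fall. A precise prior or bad public news can reverse that order.

Three questions remain. First, Theorem~\ref{t:news} gives a sufficient condition for each outcome, and I do not locate the exact level of news at which non-monotone attacks begin. Second, the result with shocks assumes a flat prior, and I do not know whether Theorem~\ref{t:main} extends to a Gaussian prior with shocks. Third, a non-monotone attack leaves a hole in the set of survivors. It would be useful to know which later attacks such holes make possible.

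\appendix
\section*{APPENDIX: OMITTED PROOFS}

The two constructions use the variation-diminishing property of the normal kernel, a form of Descartes' rule of signs \citep{Karlin68}.

\begin{fact}
Let $g$ be measurable, of polynomial growth, and not almost everywhere zero. Suppose $\R$ splits into $r+1$ intervals, on each of which $g\ge0$ or $g\le0$. Then, for any $\varsigma>0$, the function $v\mapsto\int g(y)\phi((y-v)/\varsigma)\,dy$ has at most $r$ real zeros, counted with multiplicity.
\end{fact}

\subsection*{PROOF OF PROPOSITION \ref{p:many}}
\begin{proof}
For $\tau_1<\dots<\tau_n$, let
\[
S(\tau)=(-\infty,\tau_1)\cup(\tau_2,\tau_3)\cup\dots\cup(\tau_{n-1},\tau_n),\qquad N(\tau,v)=\int_{S(\tau)}\phi(y-v)\,dy.
\]

\emph{Step 1: for each $r\in(0,1)$ there is $\tau^r$ such that $N(\tau^r,\cdot)-r$ and its first $n-1$ derivatives vanish at $0$.} Over polynomials $P$ of degree less than $n$, minimize
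\[
\int\big[(P(y)-y^n)^+-r\,(P(y)-y^n)\big]\phi(y)\,dy.
\]
The bracket is at least $\min\{r,1-r\}\,|P(y)-y^n|$, so a minimizer exists. The objective is differentiable, since $P(y)-y^n$ has finitely many zeros. The first-order condition says that $\1\{P(y)>y^n\}-r$ is orthogonal in $L^2(\phi)$ to all polynomials of degree less than $n$.

This function must change sign at least $n$ times, since otherwise one such polynomial would share its signs. So $P(y)-y^n$ has $n$ simple roots $\tau^r$. As $n$ is odd, it is positive exactly on $S(\tau^r)$. Finally,
\[
\partial_v^jN(\tau,0)=\int_{S(\tau)}He_j(y)\phi(y)\,dy,
\]
where $He_j$ is the Hermite polynomial of degree $j$. This proves the claim.

The Jacobian of $(\partial_v^jN(\tau,0))_{j<n}$ with respect to $\tau$ has entries $(-1)^{i+1}He_j(\tau_i)\phi(\tau_i)$. It is nonsingular, because it reduces to a Vandermonde matrix.

\emph{Step 2: perturbation.} Put $\eta=\sqrt{\beta/(\alpha+\beta)}$ and $\gamma=1/\sqrt\beta$. For two increasing vectors $\tau$ and $\xi$, define
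\[
D_1(v)=N(\tau,v)-z-\gamma v,\qquad D_2(v)=N(\xi,v)-c.
\]
Consider the $2n$ equations stating that the divided differences $D_1[\eta\xi_1,\dots,\eta\xi_j]$ and $D_2[\eta\tau_1,\dots,\eta\tau_j]$ vanish for $j=1,\dots,n$.

These equations are smooth in $(\tau,\xi,\eta,\gamma)$, including at $\eta=0$, where the divided differences become Taylor coefficients at $0$. By Step 1, at $\eta=\gamma=0$ they are solved by $(\tau,\xi)=(\tau^z,\tau^c)$, and the Jacobian there is block diagonal and nonsingular. The implicit function theorem gives a nearby solution for all small $\eta$ and $\gamma$. For $\eta>0$ the nodes are distinct, so
\[
D_1(\eta\xi_j)=0\quad\text{and}\quad D_2(\eta\tau_j)=0\qquad\text{for } j=1,\dots,n.
\]
Choose $R$ so large that this applies and $z+\gamma\tau_i\in(0,1)$ for all $i$.

\emph{Step 3: verification.} The functions $D_1$ and $D_2$ are normal convolutions of $\1_{S(\tau)}(y)-z-\gamma y$ and $\1_{S(\xi)}(y)-c$. Each of these changes sign exactly $n$ times. By the Fact, the zeros found in Step 2 are simple and there are no others. Both $D_1$ and $D_2$ are positive near $-\infty$, so
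\[
\{D_1>0\}=\eta S(\xi),\qquad\{D_2>0\}=\eta S(\tau).
\]
Let agents attack when $\sqrt\beta(x-z)\in S(\tau)$. Then $A(\theta)-\theta=D_1(\sqrt\beta(\theta-z))$. So the regime falls exactly when $\sqrt{\alpha+\beta}\,(\theta-z)$ lies in the closure of $S(\xi)$. Given $x$, this variable is normal with mean $\eta\sqrt\beta(x-z)$ and variance one. Hence $p(x)-c=D_2(\eta\sqrt\beta(x-z))$, which is positive exactly when $\sqrt\beta(x-z)\in S(\tau)$.
\end{proof}

\subsection*{PROOF OF LEMMA \ref{l:weight}}
\begin{proof}
Normalize $\E_\mu\ell=0$, so the hypothesis is $\int_I\ell\,d\mu>0$. Put $r=\nu(I)$. Then $r\in(0,1)$, because $w$ is positive on $(b,\infty)$. For any constant $\lambda$,
\[
\Cov_\nu(\ell,\1_I)=\int(\1_I-r)(\ell-\lambda)\,w\,d\mu.
\]
Almost everywhere, $w$ is a positive mixture of the indicators $\1\{\theta>s\}$ with $s\in[-\infty,\infty)$. The mixture gives positive weight to $s<b$, since $r>0$. It therefore suffices to find $\lambda$ such that
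\[
T(s)=\int_s^\infty(\1_I-r)(\ell-\lambda)\,d\mu
\]
is nonnegative for all $s$ and positive for $s<b$. There are two cases.

\emph{Case 1: $r\le\mu(I)$.} Take $\lambda=\E_\mu[\ell\mid\theta>b]$. Then $\lambda<0$, and $\ell>\lambda$ on $(-\infty,b)$. For $s\ge b$ we have $T(s)=-r\int_s^\infty(\ell-\lambda)\,d\mu\ge0$. For $a\le s<b$ we have $T(s)=(1-r)\int_s^b(\ell-\lambda)\,d\mu>0$. For $s<a$,
\[
T(s)\ge T(-\infty)=\int_I\ell\,d\mu-\lambda\,(\mu(I)-r)>0.
\]

\emph{Case 2: $r>\mu(I)$.} Take $\lambda=0$. Let $K(s)=\int_{-\infty}^s\ell\,d\mu=-\int_s^\infty\ell\,d\mu$, which is positive for finite $s$. By hypothesis $K(b)>K(a)$. For $s\le a$ we have $T(s)=K(b)-K(a)+rK(s)>0$. For $s\ge b$ we have $T(s)=rK(s)>0$.

For $a<s<b$ we have $T(s)=K(b)-(1-r)K(s)$. Both $\E_\mu[\ell\mid\theta<s]$ and $\E_\mu[\ell\mid\theta>s]$ decrease in $s$, so
\[
K(a)\,\mu(-\infty,s)\ge K(s)\,\mu(-\infty,a),\qquad K(b)\,\mu(s,\infty)\ge K(s)\,\mu(b,\infty).
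\]
Adding these and using $K(b)>K(a)$ gives $K(b)\ge(1-\mu(I))K(s)>(1-r)K(s)$. So $T(s)>0$.
\end{proof}

\subsection*{PROOF OF LEMMA \ref{l:elastic}}
\begin{proof}
Suppose the equilibrium is not monotone. The set $B$ is open and bounded above, and its boundary points are isolated. So it has a highest component $(x',x'')$, and $x'$ is finite. Then $p(x')=p(x'')=c$.

Let $k(\theta)=\Pr(x\in(x',x'')\mid\theta)$. All other attacking signals lie below $x'$. By the monotone likelihood ratio property, $A/k$ is nonincreasing.

The function $A(\theta)-\theta$ is analytic and not identically zero. Hence, up to finitely many points, $F$ is a finite disjoint union of nonempty sets $I\cap(s,\infty)$, where each $I=(a,b)$ is of one of two kinds:
\[
\text{either}\quad a=-\infty,\qquad\text{or}\quad s<a<b\le\bar\theta,\ \ A(a)=a,\ \ A(b)=b.
\]
There is at least one such set, because $p(x')>0$. I claim that each $I$ satisfies
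\begin{equation}\label{e:compare}
\PP_{m(x')}(I)>\PP_{m(x'')}(I).
\end{equation}
For the first kind this holds because $m(x')<m(x'')$.

For the second kind, the monotonicity of $A/k$ gives $k(b)/k(a)\ge b/a>1$. Write $\hat x=(x'+x'')/2$, $h=(x''-x')/2$ and $\hat\theta=(a+b)/2$. The function $k$ is symmetric and single-peaked about $\hat x$, so $|b-\hat x|<|a-\hat x|$. Also,
\[
k(\theta)=\sqrt{\frac{\beta}{2\pi}}\;e^{-\beta(\theta-\hat x)^2/2}\int_{-h}^he^{-\beta y^2/2}\cosh\big(\beta y(\theta-\hat x)\big)\,dy,
\]
and the integral increases with $|\theta-\hat x|$. Therefore
\[
\frac{b-a}{\hat\theta}<\log\frac ba\le\log\frac{k(b)}{k(a)}\le\frac\beta2\Big[(a-\hat x)^2-(b-\hat x)^2\Big]=\beta(b-a)(\hat x-\hat\theta).
\]
The first inequality says that the logarithmic mean is below the arithmetic mean. Using the hypothesis of the lemma,
\[
\beta(\hat x-\hat\theta)>\frac1{\hat\theta}\ge\frac1{\bar\theta}\ge\alpha(\bar\theta-z)\ge\alpha(\hat\theta-z).
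\]
This says that $m(\hat x)>\hat\theta$. The midpoint of $I$ is thus strictly closer to $m(x')$ than to $m(x'')$, which proves \eqref{e:compare}.

Now apply Lemma~\ref{l:weight} with $\mu=\PP_{m(x'')}$, $\ell=d\PP_{m(x')}/d\PP_{m(x'')}$ and $w$ proportional to $\1\{\theta>s\}$. Inequality \eqref{e:compare} is the hypothesis $\Cov_\mu(\ell,\1_I)>0$. Summing the conclusion over the intervals $I$ gives
\[
0<\Cov_\nu(\ell,\1_F)=\E_\nu[\ell]\,\big(p(x')-p(x'')\big)=0,
\]
a contradiction.
\end{proof}

\subsection*{PROOF OF LEMMA \ref{l:range}}
\begin{proof}
Note that $\bar\theta\in(\theta_1^*,1)$. Put $y=\Phi^{-1}(\bar\theta)$ and $d=\alpha(\bar\theta-z)$, and define
\[
\psi(\beta')=\sqrt{\beta'}\,y-\sqrt{\alpha+\beta'}\,q.
\]
For every $x\in B$,
\[
c<p(x)\le\PP_{m(x)}(\theta\le\bar\theta\mid\theta>s)\le\PP_{m(x)}(\theta\le\bar\theta).
\]
This rearranges to $\beta(x-\bar\theta)<d+\sqrt{\alpha+\beta}\,q$. Consequently
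\[
\bar\theta\le A(\bar\theta)\le\Phi\left(\frac{d+\sqrt{\alpha+\beta}\,q}{\sqrt\beta}\right),
\]
that is, $\psi(\beta)\le d$. On the other hand, $\bar\theta>\theta_1^*$ gives $H(\bar\theta)>0$, that is, $d<\psi(\beta_1)$.

So $\psi(\beta)<\psi(\beta_1)$, and $\psi'(\beta')<0$ for some $\beta'\in(\beta_1,\beta)$. This means that $q>\kappa y$, where $\kappa=\sqrt{1+\alpha/\beta'}$ satisfies $1<\kappa<\sqrt{1+\alpha/\beta_1}$. Substituting into $d<\psi(\beta_1)$ gives
\[
d<-y\big(\kappa\sqrt{\alpha+\beta_1}-\sqrt{\beta_1}\big).
\]
If $y\ge0$, then $d<0$ and the lemma holds. If $y<0$, the upper bound on $\kappa$ and Assumption~\ref{a:precision} give
\[
d<|y|\,\frac{\alpha}{\sqrt{\beta_1}}\le\sqrt{2\pi}\,|y|.
\]
The normal tail bound $|y|\Phi(-|y|)\le\phi(y)$ then gives $\bar\theta d<\sqrt{2\pi}\,\phi(y)\le1$.
\end{proof}

\subsection*{PROOF OF THEOREM \ref{t:news}}
\begin{proof}
For part (1), monotone past play gives $\Theta_t=(s,\infty)$ with $s\in(0,1)$. Every $\bar\theta\in(0,1)$ satisfies $\alpha_t\bar\theta(\bar\theta-z_t)\le1$, so Lemma~\ref{l:elastic} applies.

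For part (2), let nobody attack in periods other than $1$ and $t$, or in period $t$ when $z_t\ge\underline z$. This is a stage equilibrium in each of those cases. It remains to construct an equilibrium of $\Gamma(\alpha_t,z_t,\beta_t,(s,\infty))$, where $s=\theta_1^*$, for all low $z_t$. Write $\varsigma=1/\sqrt{\beta_t}$, and let $m(\cdot)$ and $\PP_m$ refer to this game.

\emph{Step 1: the regimes that fall.} For $a$ close to $s$ and $X$ large, define $x=x(a,X)<X$ by
\[
\Phi\big((X-a)/\varsigma\big)-\Phi\big((x-a)/\varsigma\big)=a.
\]
Let agents attack on $(x,X)$, so that $A(a)=a$. As $(a,\theta,X)\to(s,s,\infty)$, we have $x\to s-\varsigma\Phi^{-1}(s)$ and
\[
A'(\theta)\to\phi(\Phi^{-1}(s))/\varsigma>1.
\]
So there are $\delta>0$ and $X_0$ such that, for $a\in[s,s+\delta]$ and $X\ge X_0$, the function $x(a,X)$ is continuous and bounded, and $A'>1$ on $[s,s+2\delta]$.

The function $A(\theta)-\theta$ is then positive at $0$, negative just below $s$, positive at $s+2\delta$, and negative from $1$ on. It has a zero in $(0,s)$, the zero $a$, and a zero $b\in(s+2\delta,1)$. It is also the normal convolution of $\1_{(x,X)}(y)-y$, which changes sign at most three times. By the Fact, these three zeros are simple and there are no others. Hence $b=b(a,X)$ is continuous, and $F=[a,b]$ whenever $a>s$.

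\emph{Step 2: indifference.} Let $Q(a,b,M)=\PP_M(\theta\in[a,b]\mid\theta>s)$. As $M\to-\infty$, the law $\PP_M(\cdot\mid\theta>s)$ concentrates at $s$. Choose $M_-$, then $\delta'\in(0,\delta]$, then $M_+>M_-$, so that
\[
Q(s+\delta',s+2\delta,M_-)>c,\qquad Q(s,1,M_+)<c.
\]
For $(a,M)$ in the rectangle $[s,s+\delta']\times[M_-,M_+]$, define $X$ by $m(X)=M$. As $z_t\to-\infty$, we have $X\to\infty$ and $m(x(a,X))\to-\infty$, uniformly on the rectangle. So there is $\underline z$ such that, for $z_t<\underline z$, Step 1 applies on the whole rectangle and:
\begin{enumerate}
\item $Q(a,b,m(x))-c$ is positive when $a=s$ and negative when $a=s+\delta'$;
\item $Q(a,b,M)-c$ is positive when $M=M_-$ and negative when $M=M_+$.
\end{enumerate}
By the Poincar\'e--Miranda theorem, these two continuous functions have a common zero, and at that zero $a>s$. Thus $p(x)=p(X)=c$. Taking the lexicographically smallest common zero makes the choice measurable in $z_t$.

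\emph{Step 3: optimality.} The sign of $p-c$ is that of a normal convolution of $(\1_{[a,b]}-c)\1_{(s,\infty)}$, which changes sign twice. By the Fact, $x$ and $X$ are simple zeros of $p-c$ and there are no others. Since $p-c$ is negative for large signals, it is positive exactly on $(x,X)$. This is the required equilibrium.

\emph{Step 4: the limit.} As $z_t\to-\infty$, the public posterior concentrates at $s$. The posterior of an agent with the marginal signal $x$ reweights it by $\phi((x-\theta)/\varsigma)$. This factor is bounded and uniformly Lipschitz in $\theta$. It is bounded away from zero at $\theta=s$, because $x$ stays bounded. The two posteriors therefore merge in total variation. The marginal agent assigns probability $c$ to $[a,b]$, so its public probability tends to $c$. The public probability that $\theta>b$ tends to $0$, since $b>s+2\delta$.
\end{proof}

\subsection*{PROOF OF THEOREM \ref{t:general}}
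\begin{proof}
We may assume that $w$ is nondecreasing. Otherwise reverse the signs of $\theta$ and $x$, swap the two actions, and replace $u$ by $-u(1-A,-\theta)$. This preserves Assumption~\ref{a:general}. We may also assume that $\sigma$ is not almost everywhere zero, so that $A>0$.

Put $v(\theta)=u(A(\theta),\theta)$, which is bounded and continuous. The function $U$ is continuously differentiable, because $f$ is unimodal and so $f'$ is integrable. For large $\theta$, $v$ is negative and bounded away from zero, while $w$ is positive and bounded away from zero. So $U(x)<0$ for large $x$. Let $X=\max\{x:U(x)\ge0\}$. Then $U(X)=0$, and $\sigma=0$ above $X$.

\emph{Step 1: level sets.} Let $\underline u=\inf u=\lim_{\theta\to\infty}u(0,\theta)$. Then $v>\underline u$ everywhere. Since $A(\theta)\to0$ as $\theta\to\infty$, we also have $v(\theta)\to\underline u$. For $y>\underline u$, every component $I=(a,b)$ of $\{v>y\}$ thus has $b<\infty$. If $a$ is finite, then
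\[
u(A(b),b)=y=u(A(a),a)>u(A(a),b),
\]
and so $A(b)>A(a)$.

\emph{Step 2: a comparison.} Let $k$ be either of the functions
\[
k_0(\theta)=f(X-\theta),\qquad k_1(\theta)=\int_{x'}^Xf(x-\theta)\,dx,
\]
where in the second case $x'<X$ is a point such that $\sigma=1$ on $(x',X)$. I claim that
\begin{equation}\label{e:positive}
\int v(\theta)\,w(\theta)\,k'(\theta)\,d\theta>0.
\end{equation}
Let $\mu$ have density $f(X-\theta)$, let $d\nu$ be proportional to $w\,d\mu$, and let $\ell(\theta)=k'(\theta)/f(X-\theta)$. In the two cases,
\[
\ell(\theta)=-\frac{f'(X-\theta)}{f(X-\theta)}\qquad\text{and}\qquad\ell(\theta)=\frac{f(x'-\theta)}{f(X-\theta)}-1.
\]
By Assumption~\ref{a:general}, $f(x_1-\theta)/f(x_2-\theta)$ is strictly decreasing in $\theta$ whenever $x_1<x_2$. So in both cases $\ell$ is strictly decreasing and $A/k$ is nonincreasing. Also $\E_\mu\ell=0$, because $k$ vanishes at $\pm\infty$.

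For each interval $I$ from Step 1, it follows that
\[
\Cov_\mu(\ell,\1_I)=k(b)-k(a)>0.
\]
Indeed, $k(a)=0$ if $a=-\infty$, and otherwise $k(b)/k(a)\ge A(b)/A(a)>1$.

Apply Lemma~\ref{l:weight} and sum over components. This gives $\Cov_\nu(\ell,\1\{v>y\})\ge0$, with strict inequality when $\nu(v>y)>0$. The inequality is strict for all $y$ close to $\underline u$. Since $v=\underline u+\int_{\underline u}^\infty\1\{v>y\}\,dy$, we obtain $\Cov_\nu(\ell,v)>0$. Finally, $U(X)=0$ means that $\E_\nu v=0$. So $\E_\nu[\ell v]>0$, which is \eqref{e:positive}.

\emph{Step 3: conclusion.} For $k=k_0$, inequality \eqref{e:positive} says that $U'(X)<0$. So $U>0$ just below $X$. Suppose $U$ has a zero below $X$, and let $x'$ be the largest one. Then $\sigma=1$ on $(x',X)$. For $k=k_1$, inequality \eqref{e:positive} says that $U(x')-U(X)>0$, a contradiction. Hence $U>0$ on $(-\infty,X)$, and $\sigma=1$ there.
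\end{proof}

\end{document}
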